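\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\title{Truthful compromise for every attitude toward risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Must a truthful lottery over a curved frontier be a random dictatorship? We study public choice without transfers under linear preferences, where unanimous deterministic strategy-proof rules are dictatorial. We impose Gibbard's requirement that truth first-order stochastically dominate every misreport. On every frontier with bounded curvature ratio, this requirement becomes asymptotically free as dimension grows. With $n$ participants and dimension of order $n^2/\varepsilon^2$, every rule that is truthful under risk neutrality is approximated within $\varepsilon$ by a rule that is exactly truthful for all risk attitudes. Unanimity and anonymity are preserved. On spheres, such rules approximate majority voting in a dimension independent of population. We also locate the limits of this possibility on spheres. Unanimity forces random dictatorship only on the circle, whereas efficiency at two-position profiles forces it in every dimension. For a fixed population, the least alignment risk compatible with random-dictatorship means has standard deviation of exact order $1/d$ in dimension $d$.
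\end{abstract}

\section{Introduction}\label{sec:intro}
A group that must choose a point on a strictly convex frontier cannot split its differences, because an average of distinct ideals lies in the interior. Every unanimous deterministic strategy-proof rule then has a dictator \citep{cw26a}. Lotteries restore averages in expectation, which is enough for risk-neutral participants. The standard incentive requirement for lotteries is stronger: truth must be optimal for every utility function consistent with a participant's ranking \citep{gibbard77}. We call this stochastic-dominance strategy-proofness (SD-SP).

\citet{cw26b} show that compromise on a sphere is possible when participants are known to be risk averse. They choose an interior point and move it to the sphere by noise orthogonal to the reports used. Truthful reporters are not exposed to this noise, while a liar may be. The same device gives a risk lover a reason to lie. We ask how much compromise survives when nothing is known about risk attitudes.

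Our main finding is that almost all of it survives in high dimension (Theorem~\ref{thm:main}). Take any frontier with bounded curvature ratio and any rule that is truthful for risk-neutral participants. If dimension is at least a constant times $n^2/\varepsilon^2$, there is an SD-SP rule whose mean gives weight $1-\varepsilon$ to the original mean and weight $\varepsilon$ to the average ideal. Incentives, unanimity and frontier feasibility are exact. Thus the means of unanimous SD-SP rules asymptotically fill the whole set permitted by linear incentives, although lotteries over unanimous deterministic truthful rules yield only random dictatorships. On a sphere, any fixed supermajority can be given nearly complete control in a dimension that does not grow with population (Corollary~\ref{cor:voting}).

The second finding determines when random dictatorship is forced on a sphere (Theorem~\ref{thm:boundary}). Under SD-SP and unanimity, it is forced only on the circle. An elementary rule escapes it on the ordinary sphere in $\R^3$. Efficiency at two-position profiles restores random dictatorship in every dimension. Hence every binary-efficient compromise of the kind found by \citet{cw26b} depends on a restriction of risk attitudes, and exact majority rule is never attainable under SD-SP.

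The third finding measures the insurance that remains (Theorem~\ref{thm:risk}). Holding means at their equal-weight random-dictatorship level, complete insurance at all profiles is impossible in any dimension. For a fixed population, the least worst-case standard deviation has order $1/d$. It tends to zero uniformly over populations.

\subsection{Related literature}
\citet{cps16} study deterministic location on a sphere, and \citet{cw26a} prove dictatorship on all strictly convex frontiers. The closest work is \citet{cw26b}, from which we take orthogonal noise and directional voting. Its positive results concern spheres and concave evaluations. Theorem~\ref{thm:boundary} uses its characterization and identification results, which we restate. Theorems~\ref{thm:main} and~\ref{thm:risk} do not depend on them.

SD-SP and unanimity imply random dictatorship on the unrestricted finite domain, a form of the theorem of \citet{gibbard77}. \citet{dps02} reach the same conclusion for all strictly convex single-peaked preferences in two or more dimensions. \citet{csz14} construct finite dictatorial domains that admit other unanimous SD-SP rules. We show that this separation occurs in spherical location and that, in high dimension, it is asymptotically as large as linear incentives allow.

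With transfers, \citet{dp12} make truthful-in-expectation mechanisms robust to risk aversion. \citet{pst20} show that independent noise can turn a higher mean into stochastic dominance, and use noisy transfers to obtain ordinal incentive compatibility. Theorem~\ref{thm:main} is a counterpart without money. Its noise is bounded, is shared by all participants, depends on their reports and vanishes at unanimity. Using a small strictly truthful component to outweigh small gains from lying is also familiar from \citet{nst12}.

\section{Model}\label{sec:model}
Let $N=\{1,\ldots,n\}$ with $n\geq2$, and let $K\subset\R^d$, $d\geq2$, be compact and strictly convex with nonempty interior and diameter $D$. Outcomes lie on $\partial K$. Types lie on the unit sphere $S\subset\R^d$, and type $p$ prefers outcomes $x$ with higher \emph{alignment} $p\cdot x$. Write $x(p)$ for its ideal and
\[
 L_p(v)=p\cdot(x(p)-v)\geq0\qquad(v\in K)
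\]
for its loss. The average ideal at a profile $r\in S^N$ is $\bar x(r)=n^{-1}\sum_ix(r_i)$.

For $\kappa\geq1$, call $K$ \emph{$\kappa$-curved} if there is $\rho>0$ such that
\begin{equation}\label{eq:curved}
 B(x(p)-\rho p,\rho)\subseteq K\subseteq B(x(p)-\kappa\rho p,\kappa\rho)\qquad(p\in S),
\end{equation}
where $B(c,\rho)$ is a closed ball. By Blaschke's rolling theorems, this holds if $\partial K$ is $C^2$ and all its principal curvatures are positive and within a factor $\kappa$ of one another. No symmetry is required. The \emph{spherical model} takes $K$ to be the unit ball, so that $\kappa=1$ and $x(p)=p$.

A \emph{rule} assigns a Borel probability $P(r)$ on $\partial K$ to each profile, and $X$ denotes a draw from it. We assume no regularity across reports. The rule is \emph{SD-SP} if
\begin{equation}\label{eq:sd}
 P(p,r_{-i})\{x:p\cdot x\geq t\}\geq P(s,r_{-i})\{x:p\cdot x\geq t\}
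\end{equation}
for all $i,p,s,r_{-i}$ and $t$. Equivalently, truth maximizes $\E\phi(p\cdot X)$ for every bounded nondecreasing $\phi$. Requiring this only for concave $\phi$ gives the weaker condition ICV-SP of \citet{cw26b}.

A map $g:S^N\to K$ is \emph{linearly IC} if $p\cdot g(p,r_{-i})\geq p\cdot g(s,r_{-i})$ for all $i,p,s,r_{-i}$. These maps are exactly the means of rules that are truthful for risk-neutral participants. A rule or map is \emph{unanimous} if it selects $x(p)$ at $(p,\ldots,p)$, and \emph{anonymous} if permuting the reports leaves it unchanged. A \emph{random dictatorship} is a rule $\sum_i\alpha_i\delta_{x(r_i)}$ with fixed weights. A rule is \emph{binary efficient} if its outcome is almost surely Pareto efficient whenever at most two distinct directions are reported.

A \emph{camp} is a set of participants with a common type. Changing their reports one at a time extends \eqref{eq:sd} to joint deviations by a camp. Mixtures with fixed probabilities also preserve \eqref{eq:sd}. Consequently an SD-SP rule remains SD-SP when its inputs are sampled from a population, with or without replacement, independently of reports.

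\section{Curvature, compromise, and efficiency}\label{sec:main}
\subsection{Ordinal compromise}
We first ask which means are compatible with incentives for every risk attitude.

\begin{theorem}\label{thm:main}
For every $\kappa\geq1$ there is a constant $C_\kappa$ with the following property. Let $K\subset\R^d$ be $\kappa$-curved, let $0<\varepsilon\leq1$, and suppose $d\geq C_\kappa n^2/\varepsilon^2$. For every linearly IC map $g:S^N\to K$ there is an SD-SP rule on $\partial K$ such that, for all $r\in S^N$ and $p\in S$,
\begin{equation}\label{eq:main}
 \E X=(1-\varepsilon)g(r)+\varepsilon\bar x(r),\qquad
 \E|p\cdot(X-g(r))|\leq2\varepsilon D.
\end{equation}
The rule is unanimous if $g$ is unanimous, and anonymous if $g$ is anonymous.
\end{theorem}

Let $\mathcal G$ be the set of unanimous linearly IC maps and $\mathcal M$ the set of means of unanimous SD-SP rules. The theorem gives
\begin{equation}\label{eq:sandwich}
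 (1-\varepsilon)\mathcal G+\varepsilon\bar x\subseteq\mathcal M\subseteq\mathcal G
 \qquad\text{whenever }\varepsilon=n\sqrt{C_\kappa/d}\leq1.
\end{equation}
The second part of \eqref{eq:main} adds that realized alignments are close to those under $g$, even though $g(r)$ is generally infeasible.

The construction moves a random interior point to the frontier. Let $E$ be a nonzero subspace and $Y$ an interior point of $K$. Draw $Z$ uniformly from the unit sphere of $E$, and let $Y+t_+Z$ and $Y-t_-Z$ be the endpoints of the chord of $K$ through $Y$ in direction $Z$. The \emph{lift of $Y$ along $E$} is
\[
 X=Y\pm t_\pm Z\quad\text{with probability}\quad\frac{t_\mp}{t_++t_-}.
\]
For $Y\in\partial K$, put $X=Y$. In both cases
\begin{equation}\label{eq:lift}
 X\in\partial K,\qquad X-Y\in E,\qquad \E X=Y,\qquad
 \E[p\cdot(X-Y)]^2\leq\frac{D^2}{\dim E}\quad(p\in S).
\end{equation}

Given a profile $r$, let $r_0\in S$ minimize $s\mapsto L_s(g(r))$, with ties broken as a function of the point $g(r)$. Draw a probability vector $\lambda=(\lambda_0,\ldots,\lambda_n)$ independently of reports. The rule selects
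\begin{equation}\label{eq:rule}
 \text{the lift of}\quad Y=\lambda_0g(r)+\sum_{j=1}^n\lambda_jx(r_j)
 \quad\text{along}\quad E(r)=\{r_0,r_1,\ldots,r_n\}^\perp.
\end{equation}

A misreport by a small angle $\theta$ has two effects besides its effect on $g$. Curvature lowers the participant's mean alignment by an amount of order $\lambda_i\theta^2$. The lift exposes the participant to noise with variance of order $\theta^2/d$. With fixed weights, truthful alignment would be certain, and a sufficiently strong risk lover would value this noise more than the lost mean. Random weights spread out the truthful alignment. If they do so gradually enough, the lost mean outweighs the noise at every threshold. The work lies in proving this for all misreports and all profiles, including those arbitrarily close to unanimity.

The required condition on the weights uses the functions
\begin{equation}\label{eq:reference}
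 I(v)=v-1+e^{-v},\qquad f_k(y)=e^{-kI(\log(1+y))},\qquad
 (\log f_k)'(y)=-\frac{ky}{(1+y)^2}.
\end{equation}
Call $\lambda$ \emph{$k$-admissible} if the following holds for each $i\in N$. Almost surely $0<\lambda_i<1$ and, conditional on the ratios $\mu_j=\lambda_j/(1-\lambda_i)$, $j\ne i$, the odds $y=\lambda_i/(1-\lambda_i)$ have a density $f$ on $(0,\infty)$ with $f/f_k$ nondecreasing. For a positive, continuous, piecewise smooth density, this means
\begin{equation}\label{eq:admissible}
 \frac{yf'(y)}{f(y)}+k\Bigl(\frac y{1+y}\Bigr)^2\geq0.
\end{equation}

In the next two lemmas, $K$ is $\kappa$-curved and is rescaled so that $\rho=1$.

\begin{lemma}\label{lem:geometry}
For $p,s\in S$ and $v\in K$,
\begin{equation}\label{eq:geometry}
 \|v-x(p)\|^2\leq2\kappa L_p(v),\qquad \|p-s\|^2\leq2L_p(x(s)).
\end{equation}
If $L_s(v)\leq L_p(v)$, then $\|p-s\|^2\leq8\kappa L_p(v)$.
\end{lemma}
\begin{proof}
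Expanding $\|v-x(p)+\kappa p\|^2\leq\kappa^2$ gives the first inequality. The inner ball in \eqref{eq:curved} gives $x(s)-s+p\in K$, so $L_p(x(s))\geq1-p\cdot s$. This is the second inequality. Adding its counterpart with $p,s$ exchanged gives $\|p-s\|^2\leq(p-s)\cdot(x(p)-x(s))$. Hence
\[
 \|p-s\|\leq\|x(p)-x(s)\|\leq\sqrt{2\kappa L_p(v)}+\sqrt{2\kappa L_s(v)},
\]
which proves the last assertion.
\end{proof}

The key comparison is the following. Write $\Pi_E$ for orthogonal projection onto $E$.

\begin{lemma}\label{lem:key}
There is $C'_\kappa\geq1$, depending only on $\kappa$, with the following property. Let $p,s\in S$, $W\in K$ and $k\geq2$. Let $E$ be a subspace of dimension at least $C'_\kappa k$ such that
\begin{equation}\label{eq:exposure}
 \|\Pi_Ep\|^2\leq8\kappa\min\{L_p(W),L_p(x(s))\}.
\end{equation}
Let $y>0$ have a density $f$ with $f/f_k$ nondecreasing, and let $X$ be the lift of $Y=(W+yx(s))/(1+y)$ along $E$. Then
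\begin{equation}\label{eq:key}
 \Pr(L_p(X)\leq t)\leq\Pr\Bigl(\frac{L_p(W)}{1+y}\leq t\Bigr)\qquad(t\in\R).
\end{equation}
\end{lemma}

Appendix~\ref{app:key} proves this lemma. Put $C_\kappa=C'_\kappa+1$.

\begin{proposition}\label{prop:ic}
Let $K$ be $\kappa$-curved, $g$ linearly IC and $\lambda$ $k$-admissible, where $k\geq n+1$. If $d\geq C_\kappa k$, the rule \eqref{eq:rule} is SD-SP.
\end{proposition}
\begin{proof}
Rescale so that $\rho=1$. Fix participant $i$, true type $p$ and the other reports, and condition on the ratios $\mu_j$. After report $s$, the point to be lifted is
\[
 Y_s=\frac{W_s+yx(s)}{1+y},\qquad
 W_s=\mu_0g(s,r_{-i})+\sum_{j\in N\setminus\{i\}}\mu_jx(r_j).
\]
Under truth the lift is orthogonal to $p$, so the realized loss is $L_p(W_p)/(1+y)$. By linear IC, this is at most $L_p(W_s)/(1+y)$.

Now put $E=E(s,r_{-i})$. Its dimension is at least $d-n-1\geq C'_\kappa k$. Every $v\perp E$ satisfies $\|\Pi_Ep\|\leq\|p-v\|$. Apply Lemma~\ref{lem:geometry} with $v$ equal to $s$, to each other report, and to the direction $r_0$ of the deviating profile. It gives $\|\Pi_Ep\|^2\leq8\kappa L_p(z)$ for $z=x(s)$, for each $z=x(r_j)$ with $j\in N\setminus\{i\}$, and for $z=g(s,r_{-i})$. Since $L_p$ is affine, \eqref{eq:exposure} holds with $W=W_s$.

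By Lemma~\ref{lem:key}, a loss of at most $t$ is no more likely after report $s$ than under truth. Averaging over the ratios proves \eqref{eq:sd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=2n/\varepsilon$ and $k=n^2/\varepsilon^2\geq n+1$. Let $\lambda$ have the Dirichlet distribution with parameters $(T-2n,2,\ldots,2)$, with $\lambda_0=0$ when $\varepsilon=1$. Each $\lambda_i$, $i\in N$, is independent of the corresponding ratios and has law $\operatorname{Beta}(2,T-2)$. Its odds have density proportional to $y(1+y)^{-T}$. The left side of \eqref{eq:admissible} is therefore
\[
 1-T\lambda_i+k\lambda_i^2=(1-n\lambda_i/\varepsilon)^2\geq0.
\]
Proposition~\ref{prop:ic} gives SD-SP.

Since $\E\lambda_i=\varepsilon/n$, the mean formula follows from \eqref{eq:lift}. Also $\E\|Y-g(r)\|\leq D\,\E(1-\lambda_0)=\varepsilon D$, and $\dim E(r)\geq\varepsilon^{-2}$ gives $\E|p\cdot(X-Y)|\leq\varepsilon D$. This proves \eqref{eq:main}. If $g$ is unanimous, then $Y=x(p)\in\partial K$ at $(p,\ldots,p)$, so $X=x(p)$. If $g$ is anonymous, neither $E(r)$ nor the law of $Y$ depends on the order of reports.
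\end{proof}

\subsection{Voting in large populations}
In the spherical model, voting rules can be approximated in a dimension independent of $n$. Let $\omega:[0,1]\to[-1,1]$ be continuous and nondecreasing, with $\omega(0)=-1$ and $\omega(1)=1$. Write $t_r(v)$ for the share of participants with $r_i\cdot v>0$. Following \citet{cw26b}, define
\begin{equation}\label{eq:voting}
 G_\omega(r)=\frac1{a_d}\int_Sv\,\omega(t_r(v))\,dv,\qquad a_d=\int_S|p\cdot v|\,dv,
\end{equation}
where $dv$ is uniform probability and $p$ is any unit vector.

Testing against unit vectors gives $\|G_\omega\|\leq1$. Truth maximizes $(p\cdot v)\omega(t_r(v))$ for each $v$, so $G_\omega$ is linearly IC. It is anonymous, it is unanimous because $\int v\operatorname{sgn}(p\cdot v)\,dv=a_dp$, and it is continuous by dominated convergence.

\begin{corollary}\label{cor:voting}
For every such $\omega$ and every $\varepsilon\in(0,1]$ there is $d_0$ with the following property. For all $d\geq d_0$ and all $n$, the spherical model has an anonymous, unanimous SD-SP rule satisfying
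\[
 \E|p\cdot(X-G_\omega(r))|\leq\varepsilon\qquad(r\in S^N,\ p\in S).
\]
\end{corollary}
\begin{proof}
By uniform continuity and Chebyshev's inequality, there is $l\geq2$ such that $\E|\omega(J/l)-\omega(t)|\leq\varepsilon/2$ for all $t$, where $J$ is binomial with parameters $l,t$. Sample $l$ labels independently and uniformly, and let $r'$ list their reports. Fubini's theorem gives $\E|p\cdot(G_\omega(r')-G_\omega(r))|\leq\varepsilon/2$. Apply to $r'$ the rule of Theorem~\ref{thm:main} for $l$ participants, the map $G_\omega$ and tolerance $\varepsilon/8$. Since $D=2$, it adds at most $\varepsilon/2$.
\end{proof}

For example, let $\omega=-1$ on $[0,0.49]$ and $\omega=1$ on $[0.51,1]$. If at least $51$ percent report $a$, then $G_\omega=a$, and $\E\|X-a\|^2\leq2\varepsilon$ whatever the others report. If three equal camps have directions summing to zero, then $G_\omega=0$ by symmetry, and every participant has $\E|r_i\cdot X|\leq\varepsilon$.

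\subsection{The boundary of random dictatorship}
We next ask how small the dimension can be, and whether the compromise can be made efficient.

\begin{theorem}\label{thm:boundary}
Consider the spherical model with any $n\geq2$.
\begin{enumerate}
\item Every unanimous SD-SP rule is a random dictatorship if and only if $d=2$.
\item For every $d\geq2$, a rule is SD-SP and binary efficient if and only if it is a random dictatorship.
\end{enumerate}
\end{theorem}

Let $g_3$ be the three-person majority mean, namely \eqref{eq:voting} with $n=3$, $\omega(1/3)=-1$ and $\omega(2/3)=1$. Call three distinct directions \emph{surrounding} if a combination of them with positive coefficients is zero. For almost every $v$, the three signs of $p_j\cdot v$ then do not all agree, so their majority equals their sum. Hence $g_3=p_1+p_2+p_3$ at a surrounding triple.

We use the following results of \citet[Theorems~1--2 and Lemmas~1--2]{cw26b}. They hold for every ICV-SP rule in the spherical model, and therefore for every SD-SP rule.
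\begin{itemize}
\item[(a)] Unanimity implies random dictatorship if $d=2$. Binary efficiency implies it if $d=2,3$.
\item[(b)] Suppose $d\geq4$ and the rule is binary efficient. There are weights $w_A\in[0,1]$, $A\subseteq N$, with $w_N=1$ and $w_{N\setminus A}=1-w_A$, such that $P(r)\{a\}\geq w_A$ whenever all members of $A$ report $a$.
\item[(c)] Under the hypotheses of (b), let nonempty camps $A_1,A_2,A_3$ partition $N$ and report $p_1,p_2,p_3$. Put $\chi=1-\sum_jw_{A_j}\geq0$. The mean outcome is $\sum_jw_{A_j}p_j+\chi g_3(p_1,p_2,p_3)$. If the reports span at most two dimensions, then $p_i\cdot X$ has law $\sum_jw_{A_j}\delta_{p_i\cdot p_j}+\chi\delta_{p_i\cdot g_3(p_1,p_2,p_3)}$.
\end{itemize}

\begin{proof}[Proof of statement 1]
Fact (a) covers $d=2$. Let $d\geq3$ and first take two participants with reports $a,b$. Put $H=(a+b)^\perp$ if $a\ne-b$. If $a=-b$, let $H$ be a uniformly random hyperplane through the origin containing $a$. Draw $U$ uniformly from the unit sphere of $H$ and select
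\[
 X=\frac{a+b}2+\frac{\|a-b\|}2\,U.
\]
Given $H$, the outcome is uniform on a sphere $\Sigma\subset S$ having the segment $[a,b]$ as a diameter. The rule is anonymous and unanimous, and it is atomless when $a\ne b$.

For any $p\in S$, the alignment $p\cdot X$ has the conditional law of
\[
 (1-\Theta)\min_{x\in\Sigma}p\cdot x+\Theta\max_{x\in\Sigma}p\cdot x,
\]
where $2\Theta-1$ is a coordinate of a uniform unit vector in $\R^{d-1}$. Since $b\in\Sigma\subset S$, the minimum is at most $p\cdot b$ and the maximum is at most one, for every report $a$. If $a=p$, the maximum is one and the midpoint of the range is $(1+p\cdot b)/2$, so the minimum is $p\cdot b$. Truth thus maximizes both endpoints, which proves SD-SP. For $n>2$, apply this rule to a uniformly sampled pair of distinct labels. The result is atomless when all reports differ, so it is not a random dictatorship.
\end{proof}

\begin{proof}[Proof of statement 2]
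Random dictatorships have both properties. For the converse, fact (a) lets us assume $d\geq4$. We show that $\chi=0$ for every partition into three nonempty camps. Suppose instead that $\chi>0$ for some partition.

\textit{Step 1: The residual lottery.}
For a triple $q$ of distinct camp reports, (b) and (c) show that
\[
 Q(q)=\chi^{-1}\Bigl[P(q)-\sum_jw_{A_j}\delta_{q_j}\Bigr]
\]
is a probability on $S$ with mean $g_3(q)$. At a surrounding triple,
\begin{equation}\label{eq:certain}
 q_i\cdot X=q_i\cdot(q_1+q_2+q_3)\quad Q(q)\text{-almost surely}.
\end{equation}
Compare truth $p$ with report $q_i$ for camp $i$, where both triples have distinct entries. The atoms of the other camps cancel. At thresholds $t\leq p\cdot q_i$, the camp's own atom is counted under both reports and also cancels. Therefore
\begin{equation}\label{eq:residual-sd}
 Q(p,q_{-i})\{p\cdot x\geq t\}\geq Q(q)\{p\cdot x\geq t\}\qquad(t\leq p\cdot q_i).
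\end{equation}

\textit{Step 2: A tilted type must receive a gamble.}
Fix unit vectors $e=(e_1,e_2,e_3)$ with sum zero. By \eqref{eq:certain}, $Q(e)$ is supported on unit vectors orthogonal to all three. Choose $z$ in its support and put $\gamma=Q(e)\{z\cdot x\geq1/2\}>0$. For small $\eta>0$, let
\[
 q=(e_1\cos\eta+z\sin\eta,\ e_2,\ e_3).
\]
Type $q_1$ could report $e_1$. Applying \eqref{eq:residual-sd} at threshold $(\sin\eta)/2$ gives
\begin{equation}\label{eq:gamble}
 \E_{Q(q)}(q_1\cdot X)_+\geq\tfrac12\gamma\sin\eta.
\end{equation}

\textit{Step 3: Planar types exclude that gamble.}
Put $u_i=\sum_{j\ne i}q_j$. Then $\|u_1\|=1$ and $\|u_2\|^2=\|u_3\|^2=2-\cos\eta\geq1$. For $p=-u_i/\|u_i\|$, the triple $(p,q_{-i})$ is surrounding. By \eqref{eq:certain}, type $p$ receives the certain residual alignment $1-\|u_i\|\leq0$. Since $p\cdot q_i>0$ for small $\eta$, inequality \eqref{eq:residual-sd} at small positive thresholds gives $u_i\cdot X\geq0$ almost surely under $Q(q)$.

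This holds for all three camps. As $2q_1=u_2+u_3-u_1$, it follows that
\[
 (q_1\cdot X)_+\leq\tfrac12(u_1+u_2+u_3)\cdot X=(q_1-e_1)\cdot X.
\]
The expectation of the right side is at most $\eta\|g_3(q)\|$. This is $o(\eta)$, because $g_3$ is continuous and $g_3(e)=0$. We have contradicted \eqref{eq:gamble}.

Thus $\chi=0$ for every three-camp partition. Together with complementarity, this gives $w_{A\cup B}=w_A+w_B$ for all disjoint $A,B$; complementarity alone suffices when $n=2$. At every profile, the masses guaranteed by (b) now sum to one, so $P(r)=\sum_iw_{\{i\}}\delta_{r_i}$.
\end{proof}

In the spherical model with $n\geq3$, the second inclusion in \eqref{eq:sandwich} is therefore strict in every dimension. A rule with mean $g_3(r_1,r_2,r_3)$ would select the majority ideal of those three participants at every two-position profile. It would be binary efficient without being a random dictatorship. On the other hand, Theorem~\ref{thm:main} approaches this behavior as $d$ grows. Approximate binary efficiency thus does not imply approximate random dictatorship uniformly in dimension.

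\section{Insurance under ordinal incentives}\label{sec:insurance}
We now hold means fixed and minimize risk in the spherical model. Define
\[
 \sigma_{n,d}=\inf_P\ \sup_{r,i}\ \operatorname{Var}_{P(r)}(r_i\cdot X)^{1/2},
\]
where the infimum is over SD-SP rules with mean $\bar x(r)$ at every profile. Such rules are automatically unanimous. Equal-weight random dictatorship is one of them, and its worst-case standard deviation is bounded away from zero. Under ICV-SP, the corresponding infimum is zero once $d>n$: lift $\bar x(r)$ orthogonally to the reports and apply Jensen's inequality.

\begin{theorem}\label{thm:risk}
There is an absolute constant $C$ such that, for all $n,d\geq2$,
\[
 \frac1{144}\min\Bigl\{\frac nd,\ d^{-1/2}\Bigr\}\leq\sigma_{n,d}\leq C\min\Bigl\{\frac{n^3}d,\ d^{-1/4}\Bigr\}.
\]
\end{theorem}

For each fixed population the order is exactly $1/d$. This is smaller than the order $d^{-1/2}$ produced by isotropic noise.

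\begin{proof}
\textit{Step 1: A fixed population.}
Put $\gamma=d/(C_1n^3)$. We show that $\sigma_{n,d}\leq3/\gamma$. If $\gamma<1$, random dictatorship suffices. Otherwise let $T_1,\ldots,T_n$ be independent with density $\gamma t^{\gamma-1}$ on $(0,1)$. Use \eqref{eq:rule} with $g=\bar x$, $\lambda_0=0$ and $\lambda_j=T_j/\sum_lT_l$. Exchangeability gives mean $\bar x$.

Fix $i$ and put $R=\sum_{j\ne i}T_j$, so that $T_j=R\mu_j$ and $T_i=Ry$. The Jacobian is $R^{n-1}$. Integrating out $R$ gives the conditional density
\[
 f(y)\propto y^{\gamma-1}\max\{y,\mu^*\}^{-n\gamma},\qquad \mu^*=\max_{j\ne i}\mu_j\geq\frac1{n-1}.
\]
It is nondecreasing below $\mu^*$. Above $\mu^*$ we have $y/(1+y)\geq1/n$ and $yf'/f\geq-n\gamma$. Thus \eqref{eq:admissible} holds with $k=n^3\gamma=d/C_1$, and Proposition~\ref{prop:ic} gives SD-SP. Comparing both $\lambda_j$ and $1/n$ with $T_j/n$ yields
\[
 |r_i\cdot(X-\bar x)|\leq\sum_j|\lambda_j-1/n|\leq\frac2n\sum_j(1-T_j).
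\]
Since $\E(1-T_j)^2\leq2/\gamma^2$, the standard deviation is at most $3/\gamma$.

\textit{Step 2: Arbitrary populations.}
Put $l=\lfloor\sqrt{d/C_1}\rfloor$. If $l<2$, dimension is bounded and random dictatorship suffices. Otherwise sample $l$ labels independently and uniformly, and apply the rule of Theorem~\ref{thm:main} with $\varepsilon=1$. Conditional on the weights, $Y$ has mean $\bar x(r)$. For every unit $p$, independence and \eqref{eq:lift} give
\[
 \operatorname{Var}(p\cdot X)\leq\E\sum_{j=1}^l\lambda_j^2+\frac4{d-l-1}
 =\frac3{2l+1}+\frac4{d-l-1}=O(d^{-1/2}).
\]

\textit{Step 3: The lower bound.}
Take an eligible rule and let $\sigma>0$ bound all its alignment standard deviations. Let participants $2,\ldots,n$ alternately report $b$ and $-b$, and put $z=n^{-1}\sum_{j\geq2}r_j$, so that $\|z\|\leq1/n$. When participant~1 reports $s$, the outcome $X_s$ has mean $m_s=z+s/n$. Define
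\[
 \psi(u)=u+\sqrt{u^2+\sigma^2},\qquad V_s(p)=\E\psi\bigl(p\cdot(X_s-z)-1/n\bigr).
\]
Since $\psi$ is increasing, SD-SP gives $V(p):=V_p(p)=\sup_sV_s(p)$. In particular $V$ is Lipschitz.

Let $\mathcal A_\eta V(s)$ be the average of $V$ over the points $s\cos\eta+v\sin\eta$, with $v$ a uniform unit vector orthogonal to $s$. Put $U=s\cdot(X_s-m_s)$. Because $V\geq V_s$ with equality at $s$, Taylor expansion gives, uniformly in $s$,
\[
 \mathcal A_\eta V(s)-V(s)\geq\frac{\eta^2}{2(d-1)}\Lambda(s)-O(\eta^3),
\]
where
\[
 \Lambda(s)=\E\bigl[\psi''(U)(\|X_s-m_s\|^2-U^2)-(d-1)\psi'(U)(U+1/n)\bigr].
\]
The function $\psi''(u)=\sigma^2(u^2+\sigma^2)^{-3/2}$ is convex and decreasing in $u^2$, so $\E\psi''(U)\geq1/(3\sigma)$. Moreover $u^2\psi''(u)\leq\sigma$, $0<\psi'<2$ and $\|X_s-m_s\|\geq1-\|m_s\|$. Hence
\[
 \Lambda(s)\geq\frac{(1-\|m_s\|)^2}{3\sigma}-2d(\sigma+1/n).
\]
Substitute this continuous bound and integrate over $s$. By rotation invariance, $\mathcal A_\eta V-V$ has integral zero. Since $\int\|m_s\|^2ds\leq2/n^2\leq1/2$, we have $\int(1-\|m_s\|)^2ds\geq(1-2^{-1/2})^2>1/12$. Letting $\eta\downarrow0$ gives
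\[
 \sigma(\sigma+1/n)\geq\frac1{72d}.
\]
One of $\sigma^2$ and $\sigma/n$ is therefore at least $1/(144d)$, which proves the bound.
\end{proof}

\section{Conclusion}
On a curved frontier, truthful compromise does not require knowledge of risk attitudes. Curvature makes a misreport costly in expectation, dimension dilutes the gamble that the misreport can buy, and random weights turn this comparison into stochastic dominance. In high dimension, ordinal incentives then permit nearly every mean that risk neutrality permits. On the sphere, such compromise must give up exact binary efficiency, and mean-preserving insurance must leave some risk.

Three questions remain open. We do not know whether bounded curvature ratio can be weakened to strict convexity, or whether the quadratic dependence on population in Theorem~\ref{thm:main} is necessary. The bounds in Theorem~\ref{thm:risk} match in dimension for each fixed population, but do not determine the joint order in $n$ and $d$.

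\appendix
\section*{Appendix}
Appendix~\ref{app:lift} bounds the effect of a lift on one participant's loss. Appendix~\ref{app:key} proves Lemma~\ref{lem:key}. Throughout, $\rho=1$, $L=L_p$, $m=\dim E\geq2$ and $a=\|\Pi_Ep\|$. Constants are not optimized.

\section{Estimates for the lift}\label{app:lift}
If $a>0$, put $\xi=|p\cdot Z|/a$. This is the absolute value of a coordinate of a uniform unit vector in $\R^m$, so
\[
 \E\xi^{2j}=\frac{(2j-1)!!}{m(m+2)\cdots(m+2j-2)}\leq\frac{(2j-1)!!}{m^j}.
\]
Comparing power series with those of a standard Gaussian gives, for $0\leq t<1/2$,
\begin{equation}\label{eq:moments}
 \E e^{tm\xi^2}\leq(1-2t)^{-1/2},\qquad
 \E\bigl[tm\xi^2e^{tm\xi^2}\bigr]\leq t(1-2t)^{-3/2}.
\end{equation}
On $[0,\infty)$, the function $I$ satisfies
\begin{equation}\label{eq:I}
 I'(v)=1-e^{-v},\qquad 0<I''\leq1,\qquad \tfrac13\min\{v,v^2\}\leq I(v)\leq v.
\end{equation}
The lower bound follows from $I(v)\geq v^2/2-v^3/6$ for $v\leq1$ and from convexity for $v\geq1$.

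\begin{lemma}\label{lem:lift}
Put $A=40\kappa^2$. There is $c_\kappa>0$, depending only on $\kappa$, with the following property. Let $Y$ be a fixed interior point, and suppose $0<a^2\leq8\kappa b$ for some $b\leq L(Y)$. Then the lift of $Y$ along $E$ satisfies
\begin{align}
 t_\pm|p\cdot Z|&\leq A\xi\sqrt{bL(Y)},\label{eq:noise}\\
 \Pr\bigl(L(X)\leq e^{-z}L(Y)\bigr)&\leq2e^{-c_\kappa mI(z)}\qquad(z\geq0).\label{eq:tail}
\end{align}
\end{lemma}
\begin{proof}
Write $\ell=L(Y)$. If $Y+tZ\in K$, the triangle inequality through $x(p)$ and \eqref{eq:geometry} give
\[
 t^2\leq4\kappa[L(Y+tZ)+\ell]\leq8\kappa\ell+4\kappa a|t|.
\]
Thus $|t|\leq4\kappa a+\sqrt{8\kappa\ell}\leq5\kappa\sqrt{8\kappa\ell}$. Multiplying by $|p\cdot Z|\leq\xi\sqrt{8\kappa b}$ proves \eqref{eq:noise}.

By \eqref{eq:noise}, the event in \eqref{eq:tail} requires $\xi\geq(1-e^{-z})/A$. By \eqref{eq:moments}, its probability is at most $\sqrt2\exp\{-m(1-e^{-z})^2/(4A^2)\}$. The ratio $(1-e^{-z})^2/I(z)$ is bounded away from zero on $(0,z_0]$, where $z_0=4\log(16\kappa)$. This proves \eqref{eq:tail} for $z\leq z_0$.

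For $z\geq z_0$, let $\mathcal U$ be the set of unit vectors $v\in E$ such that some point $Y+tv\in K$ with $t>0$ has loss at most $e^{-z}\ell$. Such a point has $at\geq\ell/2$, so $t\geq t_0:=\sqrt{\ell/(32\kappa)}$. By \eqref{eq:geometry}, any two such points are within $2\sqrt{2\kappa e^{-z}\ell}$ of each other. Nearest-point projection onto $B(Y,t_0)$ does not increase distances, so
\[
 \operatorname{diam}\mathcal U\leq16\kappa e^{-z/2}\leq e^{-z/4}.
\]
A subset of the unit sphere of $E$ with diameter at most $\theta\leq1$ lies in a cap of angular radius $\varphi\leq\pi/2$ with $\sin\varphi\leq\theta$. That cap has probability at most $\sin^{m-1}\varphi$, as one sees by substituting $\sin u=\sin\varphi\sin u'$ in $\int_0^\varphi\sin^{m-2}u\,du$. The event requires $Z\in\mathcal U$ or $-Z\in\mathcal U$. Its probability is therefore at most $2e^{-(m-1)z/4}\leq2e^{-mI(z)/8}$.
\end{proof}

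\section{The stochastic-dominance comparison}\label{app:key}
\begin{proof}[Proof of Lemma~\ref{lem:key}]
Set $C'_\kappa=\max\{980A^2,10^5/c_\kappa\}$.

\textit{Step 1: Reduction to the reference density.}
If $a=0$ or $W=x(s)$, then $L(X)=L(Y)\geq L(W)/(1+y)$ and the claim holds. Otherwise $Y$ is interior by strict convexity, and \eqref{eq:exposure} makes $L(W)$ and $L(x(s))$ positive. Lemma~\ref{lem:lift} applies for each $y$, with $b=\min\{L(W),L(x(s))\}$.

From now on, measure all losses in units of $L(W)$, and let $\delta>0$ be the loss of $x(s)$ in these units. Both conclusions of Lemma~\ref{lem:lift} are homogeneous in losses. We have $L(Y)=(1+\delta y)/(1+y)$ and $b\leq\delta$.

Thresholds $u<0$ and $u\geq1$ are immediate, and $u=0$ follows by right continuity. Fix $0<u<1$, and put
\[
 y_*=\frac{1-u}u,\qquad \pi(y)=\Pr(L(X)\leq u\mid y).
\]
We must show that $\int(\pi-\mathbf1_{\{y\geq y_*\}})f\leq0$. The bracket is nonnegative below $y_*$ and nonpositive above it, while $f/f_k$ is nondecreasing. Hence
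\[
 \int(\pi-\mathbf1_{\{y\geq y_*\}})f\leq\frac{f(y_*)}{f_k(y_*)}\int(\pi-\mathbf1_{\{y\geq y_*\}})f_k.
\]
Here $f_k$ is integrable because $k\geq2$. It suffices to prove
\begin{equation}\label{eq:goal}
 \int_0^\infty\pi f_k\,dy\leq\int_{y_*}^\infty f_k\,dy.
\end{equation}
Steps 2--4 treat $\delta\leq2u$, where favorable and unfavorable noise nearly cancel. Step 5 treats $\delta>2u$, where the tail bound suffices.

\textit{Step 2: Monotone displacements.}
Assume $\delta\leq2u$, and define
\[
 \eta=\frac\delta{4u}\leq\frac12,\qquad y_0=\frac{y_*}{1-\eta},\qquad \beta=\frac{y_0}{1+y_0}.
\]
Condition on $Z$. Reversing $Z$ does not change the lift, so we may assume that movement along $Z$ lowers the loss at a rate $\zeta>0$; the case $\zeta=0$ has probability zero. Put
\[
 \theta_\pm(y)=\frac{\zeta(1+y)t_\pm(y)}{u(1-\eta)}>0.
\]
The endpoint with sign $\pm$ has loss $(1+\delta y)/(1+y)\mp\zeta t_\pm$. Since $\delta\geq\eta u$, this loss can be at most $u$ only if
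\begin{equation}\label{eq:success}
 y\pm\theta_\pm(y)\geq y_0.
\end{equation}

The number $(1+y)t_\pm(y)$ is the largest $t$ for which $\pm tZ$ belongs to
\[
 (1+y)(K-Y)=(K-W)+y(K-x(s)).
\]
These sets increase with $y$, because $K-x(s)$ is convex and contains zero. Thus $\theta_+$ and $\theta_-$ are nondecreasing, and so is $H=(\theta_+^{-1}+\theta_-^{-1})^{-1}$. The sign $\pm$ has probability $H/\theta_\pm$.

By \eqref{eq:noise}, $\theta_\pm(y)\leq4A\xi\sqrt{\eta(1/u+2y)(1+y)}$. Since $1/u\leq1+y_0$, we obtain
\begin{equation}\label{eq:theta}
 \theta_\pm(y)\leq\tau\sqrt{(1+y)(1+\max\{y,y_0\})},\qquad \tau=7A\xi\sqrt\eta.
\end{equation}

\textit{Step 3: Cancellation.}
Let $\pi_Z(y)=\Pr(L(X)\leq u\mid y,Z)$. We claim that
\begin{equation}\label{eq:excess}
 \Delta_Z:=\int_0^\infty\pi_Zf_k\,dy-\int_{y_0}^\infty f_k\,dy
 \leq5y_0f_k(y_0)\,k\tau^2e^{k\beta\tau}.
\end{equation}

Put $y_1=\inf\{y>0:y+\theta_+(y)\geq y_0\}<y_0$. Below $y_0$, condition \eqref{eq:success} requires $y\geq y_1$ and the positive sign. Monotonicity gives $\theta_+\geq y_0-y_1$ on $(y_1,y_0)$. Consequently
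\[
 J:=\int_{y_1}^{y_0}\frac H{\theta_+}\,dy\leq\min\{H(y_0),\,y_0-y_1\}.
\]
Letting $y\downarrow y_1$ in \eqref{eq:theta} gives $y_0-y_1\leq\tau\sqrt{(1+y_1)(1+y_0)}$. Since $2\sinh(v/2)\geq v$ for $v\geq0$, this implies $\log[(1+y_0)/(1+y_1)]\leq\tau$. Also $I'(\log(1+y_0))=\beta$. Therefore
\begin{equation}\label{eq:gain}
 J\leq(1+y_0)\min\{\beta,\tau\},\qquad f_k(y_1)\leq f_k(y_0)e^{k\beta\tau}.
\end{equation}
As $f_k$ is decreasing, $\Delta_Z\leq Jf_k(y_1)\leq y_0f_k(y_0)e^{k\beta\tau}$. This proves \eqref{eq:excess} when $\tau\geq1/2$.

Suppose $\tau<1/2$, and put $y_2=\inf\{y>y_0:y-\theta_-(y)\geq y_0\}$. By \eqref{eq:theta}, the set contains every $y$ with $(1-\tau)(1+y)\geq1+y_0$. Hence $\log[(1+y_2)/(1+y_0)]\leq2\tau$, and \eqref{eq:I} gives
\begin{equation}\label{eq:loss}
 f_k(y_2)\geq f_k(y_0)\bigl[1-2k\tau(\beta+\tau)\bigr].
\end{equation}
Monotonicity gives $y_2\geq y_0+\theta_-(y_0)>y_0$, and $\theta_-\leq y_2-y_0$ on $(y_0,y_2)$. On that interval the negative sign violates \eqref{eq:success}, and
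\[
 \int_{y_0}^{y_2}\frac H{\theta_-}\,dy\geq H(y_0)\geq J.
\]
Thus the Lebesgue mass lost above $y_0$ is at least the mass gained below it. It follows that $\Delta_Z\leq J[f_k(y_1)-f_k(y_2)]$. Using \eqref{eq:gain}, \eqref{eq:loss} and $e^v-1\leq ve^v$, we find
\[
 \Delta_Z\leq(1+y_0)f_k(y_0)\min\{\beta,\tau\}\,k\tau(3\beta+2\tau)e^{k\beta\tau}.
\]
Since $\min\{\beta,\tau\}(3\beta+2\tau)\leq5\beta\tau$ and $(1+y_0)\beta=y_0$, this proves \eqref{eq:excess}.

\textit{Step 4: Curvature covers the remainder.}
Put $t=49A^2k/m\leq1/20$. Then $k\tau^2=\eta\,tm\xi^2$ and $k\beta\tau\leq k\eta\beta^2/4+tm\xi^2$. Averaging \eqref{eq:excess} over $Z$ and applying \eqref{eq:moments} gives
\[
 \E\Delta_Z\leq5t(1-2t)^{-3/2}\,\eta y_0f_k(y_0)e^{k\eta\beta^2/4}
 \leq\frac{\eta y_0}2f_k(y_0)e^{k\eta\beta^2/4}.
\]
Let $y'=(1-\eta/2)y_0$ be the midpoint of $[y_*,y_0]$. Since $y'\geq y_0/2$, equation \eqref{eq:reference} yields
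\[
 \log\frac{f_k(y')}{f_k(y_0)}=\int_{y'}^{y_0}\frac{ky}{(1+y)^2}\,dy\geq\frac{k\eta\beta^2}4.
\]
Therefore $\E\Delta_Z\leq(y'-y_*)f_k(y')\leq\int_{y_*}^{y_0}f_k\,dy$. This is \eqref{eq:goal} for $\delta\leq2u$.

\textit{Step 5: Large misreports.}
Assume $\delta>2u$. Change variables to $v=\log(1+y)$, and regard $\pi$ as a function of $v$. Then $f_k(y)\,dy=q(v)\,dv$ with $q(v)=e^{v-kI(v)}$. Put
\[
 v_*=-\log u,\qquad w=1-u=I'(v_*),\qquad z(v)=\log\frac{L(Y)}u,\qquad M=c_\kappa m\geq10^5k.
\]
Inequality \eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:goal-large}
 \int_0^{v_*}\pi q\,dv\leq\int_{v_*}^\infty(1-\pi)q\,dv.
\end{equation}
Since $L(Y)=e^{-v}+\delta(1-e^{-v})$, we have $z\geq v_*-v$ and
\[
 e^z-1\geq e^{-v}(1/u-1)+(1-e^{-v})\geq\max\{w,1-e^{-v}\}.
\]
Hence $z\geq\frac12\max\{w,1-e^{-v}\}>0$, and \eqref{eq:tail} gives $\pi\leq2e^{-MI(z)}$.

For $v\in[v_*+k^{-1/2},v_*+2k^{-1/2}]$, we have $z\geq k^{-1/2}/4$. Thus $I(z)\geq1/(48k)$ and $\pi\leq1/2$. On the same interval, \eqref{eq:I} gives $k[I(v)-I(v_*)]\leq2\sqrt k\,w+2\leq kw^2+3$. Consequently
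\begin{equation}\label{eq:right}
 \int_{v_*}^\infty(1-\pi)q\,dv\geq\frac{e^{-3}}{2\sqrt k}\,q(v_*)e^{-kw^2}.
\end{equation}

For $v\leq v_*$, convexity of $I$ gives $q(v)\leq q(v_*)e^{kw(v_*-v)}\leq q(v_*)e^{kwz}$. Since $w\leq\min\{1,2z\}$, inequality \eqref{eq:I} gives $wz\leq6I(z)$ and $w^2\leq12I(z)$. Therefore
\[
 \pi(v)q(v)\leq2q(v_*)e^{-kw^2}e^{-(M-18k)I(z)}
 \leq2q(v_*)e^{-kw^2}e^{-MI(v_*-v)/2}.
\]
By \eqref{eq:I} again, $\int_0^\infty e^{-MI(v)/2}dv\leq\frac12\sqrt{6\pi/M}+6/M\leq3/\sqrt M$, where $\pi$ here is the usual constant. Thus
\begin{equation}\label{eq:left}
 \int_0^{v_*}\pi q\,dv\leq\frac6{\sqrt M}\,q(v_*)e^{-kw^2}.
\end{equation}
Finally, $M\geq10^5k>144e^6k$, so \eqref{eq:right} and \eqref{eq:left} imply \eqref{eq:goal-large}. This completes the proof.
\end{proof}

\end{document}
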